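# When Is Public Persuasion Tractable? An Excluded-Minor Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender sends one public signal to many receivers, each of whom has two actions and no externalities. We determine which monotone sender objectives admit a bi-criteria polynomial-time approximation scheme (PTAS), for every class of objectives closed under nonnegative combinations, limits and minors. An additive PTAS exists exactly when the class omits some AND function or omits some OR function. Otherwise quasi-polynomial time is necessary.

The first condition turns out to be equivalent to noise stability, the basis of earlier approximation schemes. The second gives a new algorithm, and with it the first PTAS for supermodular objectives. We also classify the multiplicative and state-dependent problems, and we show that the exponent $\varepsilon^{-2}\log(1/\eta)$ of our algorithms is essentially optimal for every nonzero class. The lower bounds assume the Satisfiability Hypothesis. The new algorithm uses demand queries, which for supermodular objectives reduce to value queries.

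## 1. Introduction

### 1.1 The model

We use the model of Arieli and Babichenko [AB], with many states as in [DX, Xu]. There is a set $\Theta$ of $d\ge2$ states and a prior $\lambda$ in the simplex $\Delta$ over $\Theta$. Receiver $i\in[n]$ prefers action 1 to action 0 by $u_i(\theta)\in[-1,1]$ in state $\theta$.

If $S$ is the set of receivers taking action 1, the sender gets $f_\theta(S)\in[0,1]$. Each $f_\theta$ is monotone and $f_\theta(\emptyset)=0$. The objective is *common* if $f_\theta=f$ for all $\theta$, and *state-dependent* in general.

A public *scheme* is a finitely supported distribution over posteriors $p\in\Delta$ with mean $\lambda$. Put
$$S_\varepsilon(p)=\{i:\langle u_i,p\rangle\ge-\varepsilon\},\qquad V_\varepsilon(p)=\sum_\theta p_\theta f_\theta(S_\varepsilon(p)).$$
Recommending action 1 to $S_\varepsilon(p)$ is the sender's best choice among recommendations that give every receiver an $\varepsilon$-best response. Let $\mathrm{OPT}$ be the maximum of $\mathbb E V_0(p)$ over schemes. A scheme is

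- an *additive $(\varepsilon,\eta)$-solution* if $\mathbb E V_\varepsilon(p)\ge \mathrm{OPT}-\eta$;
- a *multiplicative $(\varepsilon,\eta)$-solution* if $\mathbb E V_\varepsilon(p)\ge(1-\eta)\mathrm{OPT}$.

A PTAS finds such a solution in polynomial time for all fixed $\varepsilon,\eta>0$. This is the notion of $\varepsilon$-persuasiveness used in [C+] and in the proofs of [Xu]. The inequality printed in [Xu] is weaker, because it is not normalized by the probability of the signal.

A *value oracle* returns $f(S)$. A *demand oracle*, given prices $y\ge0$, returns a set maximizing $f(S)-y(S)$, where $y(S)=\sum_{i\in S}y_i$. We write $N$ for the input size, which includes a bound on the bit length of the values of $f$. For $\varepsilon,\eta\in(0,1/2]$ we write
$$\tau=\varepsilon^{-2}\ln(1/\eta).$$

### 1.2 Previous work

Xu [Xu] asked when public persuasion is tractable, and how tractable it can be. The best previous answers are the following.

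- Dughmi and Xu [DX] showed that for $\varepsilon=0$ the problem is NP-hard to approximate even for linear objectives, so the relaxation is necessary. They also showed that *private* persuasion is polynomial-time equivalent to answering demand queries.
- Cheng, Cheung, Dughmi, Emamjomeh-Zadeh, Han and Teng [C+] introduced a sampling method for noise-stable objectives. It gives a PTAS for linear objectives.
- Xu [Xu] obtained a multiplicative PTAS for common monotone submodular objectives. He observed that supermodular functions have no nontrivial noise stability, so the method does not apply to them.
- Castiglioni, Celli and Gatti [CCG] gave an $N^{O(\log N)}$-time algorithm for all monotone objectives and fixed $\varepsilon,\eta$. They also gave an ETH-based quasi-polynomial lower bound for threshold voting.
- Castiglioni and Gatti [CG] treated district elections with multi-criteria guarantees.

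To our knowledge, no characterization of the tractable objectives was known. The supermodular case and the correct exponent were both open.

### 1.3 Results

Let $f$ be a set function, and let $A,B_1,\dots,B_k$ be disjoint, possibly empty, sets of receivers. The function
$$g(I)=f\Big(A\cup\bigcup_{a\in I}B_a\Big)-f(A),\qquad I\subseteq[k],$$
is a *minor* of $f$. Taking a minor fixes the actions of some receivers and merges others into blocs. It includes relabeling receivers and adding irrelevant ones.

A **hereditary cone** is a minor-closed class $\mathcal F$ of monotone set functions with $f(\emptyset)=0$ whose members on $[n]$ form a closed convex cone for every $n$. Instances over $\mathcal F$ use members with values at most 1. Let $\mathrm{AND}_k(I)=\mathbf 1[I=[k]]$ and $\mathrm{OR}_k(I)=\mathbf 1[I\neq\emptyset]$.

Our lower bounds use the Satisfiability Hypothesis (SH) of Stearns and Hunt [SH]: for no $c>0$ can satisfiability of CNF formulas of length $L$ be decided in time $2^{O(L^{1-c})}$. SH is weaker than ETH and is unaffected by the recent refutations of ETH; see [MIT]. Our reductions are deterministic, so the randomized form of SH excludes randomized algorithms.

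We call an approximation problem **hard** if there are fixed positive accuracy parameters for which, under SH, it has no $N^{O((\log N)^{1-c})}$-time algorithm for any $c>0$, even with demand oracles. This essentially matches the general upper bound of [CCG].

**Theorem 1 (classification).** Every hereditary cone $\mathcal F$ has exactly one of three types.

**(I) $\mathcal F$ omits some $\mathrm{AND}_k$.** A multiplicative $(\varepsilon,\eta)$-solution can be computed from value oracles in time $\mathrm{poly}(N)\,d^{O(\tau)}$, even for state-dependent objectives.

**(II) $\mathcal F$ contains every $\mathrm{AND}_k$ but omits some $\mathrm{OR}_k$.** For a common objective, an additive $(\varepsilon,\eta)$-solution can be computed from value and demand oracles in randomized time $\mathrm{poly}(N)\,d^{O(\tau)}$. However:

- (a) multiplicative approximation within any constant factor is hard, even for a common objective;
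- (b) additive approximation is hard for state-dependent objectives.

**(III) $\mathcal F$ contains every $\mathrm{AND}_k$ and every $\mathrm{OR}_k$.** Additive approximation is hard even for a common objective.

The constants in $O(\tau)$ depend only on $\mathcal F$.

| Type | Examples (all monotone) | Additive, common objective | Multiplicative, or state-dependent |
|---|---|---|---|
| I | linear; submodular; polynomials of bounded degree | PTAS | PTAS |
| II | supermodular | PTAS | hard |
| III | submodular plus supermodular; districts won under threshold rules | hard | hard |

A demand query for a supermodular function is a submodular minimization problem, which takes polynomial time with value queries [GLS]. Hence **common monotone supermodular objectives have an additive PTAS in the value-oracle model**.

**Theorem 2 (the exponent).** Assume SH. Let $\mathcal F$ be a nonzero hereditary cone and let $c>0$. No algorithm, given an instance over $\mathcal F$ and $\varepsilon,\eta$, finds an additive $(\varepsilon,\eta)$-solution in time $N^{O(\tau^{1-c})}$, even for a common linear objective.

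For every rational $s\in[0,1]$, this already holds along a sequence of parameters with $\varepsilon^{-2}=\Theta(\tau^s)$ and $\ln(1/\eta)=\Theta(\tau^{1-s})$.

So both factors of $\tau$ are needed, and they must multiply. In particular, the exponent $1/\varepsilon$ printed in [Xu, Theorem 4.1] cannot be achieved for the notion above. The proof there gives $O(\varepsilon^{-2}\log(1/\varepsilon))$, which is essentially optimal.

The algorithms rest on an unconditional structure theorem. Call a random set $B$ *$\delta$-light* if $\Pr[i\in B]\le\delta$ for every $i$, with arbitrary correlations allowed. For $C\ge1$ and $\alpha\in(0,1]$, say that $f$ is

- *$(C,\alpha)$-loss-stable* if $\mathbb E f(S\setminus B)\ge(1-C\delta^\alpha)f(S)$;
- *$(C,\alpha)$-gain-stable* if $\mathbb E f(S\cup B)\le f(S)+C\delta^\alpha f([n])$.

In each case the inequality must hold for all $S$, all $\delta$ and all $\delta$-light $B$. For monotone functions, loss-stability with $\alpha=1$ is the noise stability of [Xu].

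**Theorem 3 (excluded minors).** A hereditary cone omits some $\mathrm{AND}_k$ if and only if there are $C,\alpha$ for which all its members are $(C,\alpha)$-loss-stable. The same holds with $\mathrm{OR}_k$ and gain-stability.

## 2. Proof of Theorem 3

A uniformly random singleton in $[k]$ is $1/k$-light. Deleting it from $[k]$ takes $\mathrm{AND}_k$ from 1 to 0, and adding it to $\emptyset$ takes $\mathrm{OR}_k$ from 0 to 1. So uniform stability excludes the corresponding function for large $k$.

For the converse, suppose $\mathcal F$ omits $\mathrm{OR}_k$ or $\mathrm{AND}_k$. Each is a minor of its version on $k+1$ variables, so we may assume $k\ge2$.

**Step 1: a contraction inequality.** The functions $g\in\mathcal F$ on $[k]$ with $g([k])=1$ form a compact set. On this set the continuous quantities
$$\min_a g(\{a\})\qquad\text{and}\qquad \min_a\big(g([k])-g([k]\setminus\{a\})\big)$$
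are at most 1. The first equals 1 only at $\mathrm{OR}_k$, and the second only at $\mathrm{AND}_k$. By compactness and scaling, there is $\omega\in(0,1/4]$ such that the quantity corresponding to the omitted function is at most $(1-\omega)g([k])$ for every $g\in\mathcal F$ on $[k]$.

Fix $f\in\mathcal F$ and a set $S$. Define a monotone function $\varphi$ on the subsets of a ground set $U$:

- in the OR case, $U=[n]\setminus S$ and $\varphi(B)=f(S\cup B)-f(S)$;
- in the AND case, $U=S$ and $\varphi(B)=f(S)-f(S\setminus B)$.

Write $\varphi(B\mid A)=\varphi(A\cup B)-\varphi(A)$. For disjoint $A,B_1,\dots,B_k\subseteq U$ we have
$$\min_a\varphi(B_a\mid A)\le(1-\omega)\,\varphi(B_1\cup\dots\cup B_k\mid A).\tag{1}$$
To see this, apply the preceding bound to the minor of $f$ with blocs $B_1,\dots,B_k$. Its base set is $S\cup A$ in the OR case and $S\setminus(A\cup B_1\cup\dots\cup B_k)$ in the AND case.

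It suffices to prove $\mathbb E\varphi(B)\le C\delta^\alpha\varphi(U)$ for $\delta$-light $B\subseteq U$. This is trivial if $\varphi(U)=0$, so normalize $\varphi(U)=1$.

**Step 2: disjoint sets.** Take $k^r$ sets that are disjoint from each other and from $A$. Group them into $k$ equal groups, apply (1) to the unions of the groups, and recurse into the minimizing group. This finds one set with $\varphi(\,\cdot\mid A)\le(1-\omega)^r$.

Let $\beta=\log_k\frac1{1-\omega}\in(0,\frac12)$. Among any $j$ such sets, one therefore has
$$\varphi(\,\cdot\mid A)\le(1-\omega)^{\lfloor\log_kj\rfloor}\le\tfrac43j^{-\beta}.$$
Given $L$ such sets, apply this to the $j$ sets of largest value for each $j\le L$. Summing gives
$$\frac1L\sum_{a=1}^L\varphi(B_a\mid A)\le\frac4{3L}\sum_{j=1}^Lj^{-\beta}\le3L^{-\beta}.\tag{2}$$

**Step 3: correlated noise.** Let $\psi(\delta)$ be the supremum of $\mathbb E\varphi(B)$ over $\delta$-light $B$. Suppose $\delta\le1/16$, and take $L=\lceil\delta^{-1/4}\rceil$ independent copies $B_1,\dots,B_L$ of a $\delta$-light set. Let $A$ consist of the elements lying in at least two copies. Then
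$$\Pr[i\in A]\le L^2\delta^2/2\le2\delta^{3/2}\le\delta/2.$$

The sets $B_a\setminus A$ are disjoint, and $\varphi(B_a)\le\varphi(A)+\varphi(B_a\setminus A\mid A)$. Average over $a$, apply (2) to each outcome, and take expectations. With $\alpha=\beta/4$ this gives
$$\psi(\delta)\le\psi(\delta/2)+3\delta^{\alpha}.$$

Since $\psi(\delta)\le|U|\delta\to0$ as $\delta\to0$, iteration yields $\psi(\delta)\le C\delta^\alpha$ with $C=3/(1-2^{-\alpha})$. For $\delta>1/16$ the same bound holds because $C\delta^\alpha>1$. The constants depend only on $k$ and $\omega$. ∎

## 3. The algorithm for type I

This is the sampling method of [C+, Xu]. Conditioning on one sample extends it to state-dependent objectives.

**Proposition 4.** If every $f_\theta$ is $(C,\alpha)$-loss-stable, a multiplicative $(\varepsilon,\eta)$-solution can be computed in time $\mathrm{poly}(N,d^K)$, where $K=\lceil8\alpha^{-1}\varepsilon^{-2}\ln(C/\eta)\rceil$.

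*Proof.* Fix a posterior $p$. Let $q$ be the empirical distribution of independent samples $\theta_1,\dots,\theta_K\sim p$. Then $\mathbb Eq=p$, and by symmetry $\mathbb EV_\varepsilon(q)=\mathbb Ef_{\theta_1}(S_\varepsilon(q))$.

Condition on $\theta_1$ and let $i\in S_0(p)$. If $i\notin S_\varepsilon(q)$, then
$$\sum_{j\ge2}u_i(\theta_j)<1-\varepsilon K\le-\varepsilon K/2.$$
By Hoeffding's inequality this has probability at most $e^{-\varepsilon^2K/8}\le(\eta/C)^{1/\alpha}$. So $S_0(p)\setminus S_\varepsilon(q)$ is conditionally $(\eta/C)^{1/\alpha}$-light. Monotonicity and loss-stability give
$$\mathbb EV_\varepsilon(q)\ge(1-\eta)\,\mathbb Ef_{\theta_1}(S_0(p))=(1-\eta)V_0(p).$$

Apply this to every posterior of an optimal scheme. The result is a scheme of value at least $(1-\eta)\mathrm{OPT}$ supported on the at most $d^K$ empirical distributions. A linear program finds the best scheme with that support. ∎

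Together with Theorem 3, this proves Theorem 1(I).

## 4. The algorithm for type II

**Proposition 5.** Fix $C,\alpha$. For a common $(C,\alpha)$-gain-stable objective $f$ with value and demand oracles, an additive $(\varepsilon,\eta)$-solution can be found with probability at least $2/3$ in time $\mathrm{poly}(N)\,d^{O(\tau)}$.

The algorithm guesses receivers rather than states. It maintains the maximum-entropy posterior that persuades the receivers guessed so far, and it needs $O(\varepsilon^{-2}\log d)$ correct guesses. Guessing blindly would cost a factor $n$ per step. Gain-stability reduces this to a factor independent of $n$.

The entropy argument follows totally corrective boosting [WLR]. Randomly guessing the updates of an online learner appears in agnostic learning [DKM]. Lemma 6 uses the duality between fractional block sensitivity and fractional certificates [Tal].

Put $\xi=\eta/3$, and fix $\delta\ge\eta^{O(1)}$ with $C\delta^\alpha\le\xi/2$.

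### 4.1 Guessing a missing receiver

**Lemma 6.** Given $T\subseteq[n]$, in polynomial time we can either certify that no $S$ has $f(S)\ge f(T)+\xi$, or compute a distribution $\nu_T$ on $[n]\setminus T$ such that
$$f(S)\ge f(T)+\xi\quad\Longrightarrow\quad\nu_T(S\setminus T)\ge\xi\delta/2.$$

*Proof.* Let $U=[n]\setminus T$ and $\varphi(B)=f(T\cup B)-f(T)$. Solve the linear program
$$\min\ y(U)\quad\text{subject to}\quad y\ge0,\qquad y(B)\ge\varphi(B)-\xi/2\quad\text{for all }B\subseteq U.$$
A demand query with zero prices on $T$ is a separation oracle, so this takes polynomial time [GLS].

The dual maximizes $\sum_Bx_B(\varphi(B)-\xi/2)$ over $x\ge0$ with $\sum_{B\ni i}x_B\le1$ for every $i$. Let $X=\sum_Bx_B$.

- If $X\le1/\delta$, the dual objective is at most $1/\delta$.
- If $X>1/\delta$, the distribution $x/X$ is $\delta$-light. By gain-stability the objective is at most $X(C\delta^\alpha-\xi/2)\le0$.

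Hence an optimal $y$ has $y(U)\le1/\delta$. Every $S$ with $f(S)\ge f(T)+\xi$ satisfies $y(S\setminus T)\ge\xi/2$. If $y=0$, there is no such $S$. Otherwise take $\nu_T=y/y(U)$. ∎

### 4.2 Finding a profitable posterior

**Lemma 7.** There is a randomized procedure that, given a rational $w\in\mathbb R^\Theta$, either gives up or returns $p\in\Delta$ with $\langle w,p\rangle<f(S_\varepsilon(p))$. Its running time is $d^{O(\tau)}$ times a polynomial in $N$ and the length of $w$. It returns a posterior with probability at least $1/2$ whenever some $p^*\in\Delta$ satisfies
$$\langle w,p^*\rangle<f(S_0(p^*))-2\xi.\tag{3}$$

*Proof.* Let $H$ denote entropy in nats. For a budget $b$ and a set $R\subseteq[n]$, put
$$P(R)=\{p\in\Delta:\langle w,p\rangle\le b,\ \langle u_i,p\rangle\ge0\text{ for all }i\in R\},\qquad h(R)=\max_{p\in P(R)}H(p).$$
A *trial* starts from $R=\emptyset$ and repeats the following steps $J=\lceil8\varepsilon^{-2}\ln d\rceil$ times.

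1. If $P(R)$ is empty, stop. Otherwise compute a rational $p\in P(R)$ with $H(p)\ge h(R)-\varepsilon^2/8$.
2. Let $T=S_\varepsilon(p)$. If $f(T)>b$, return $p$.
3. Draw $i\sim\nu_T$ and add it to $R$. Stop if Lemma 6 gives no distribution.

Step 1 is approximate concave maximization over an explicit rational polytope, which takes polynomial time [GLS]. Any returned $p$ satisfies $\langle w,p\rangle\le b<f(S_\varepsilon(p))$, as required.

*Each draw lowers the maximum entropy.* Let $i$ be the receiver drawn, and let $p'\in P(R\cup\{i\})$. Since $\langle u_i,p\rangle<-\varepsilon$ and $\langle u_i,p'\rangle\ge0$, we have $\|p-p'\|_1>\varepsilon$. The midpoint $\bar p=(p+p')/2$ lies in $P(R)$. By Pinsker's inequality,
$$H(\bar p)-\frac{H(p)+H(p')}2=\frac{\mathrm{KL}(p\|\bar p)+\mathrm{KL}(p'\|\bar p)}2\ge\frac{\|p-p'\|_1^2}8>\frac{\varepsilon^2}8.$$
Using $H(\bar p)\le h(R)$ and $H(p)\ge h(R)-\varepsilon^2/8$, we obtain
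$$H(p')<h(R)-\varepsilon^2/8.\tag{4}$$

*Success probability.* Suppose (3) holds, and put $S^*=S_0(p^*)$. Let $b$ be the multiple of $\xi$ with
$$f(S^*)-2\xi\le b<f(S^*)-\xi.$$
As long as $R\subseteq S^*$, the polytope $P(R)$ contains $p^*$. If step 2 does not return, then $f(T)\le b<f(S^*)-\xi$. By Lemma 6, the next draw then lies in $S^*$ with probability at least $\xi\delta/2$.

There cannot be $J$ draws that all lie in $S^*$: by (4) they would give $H(p^*)<\ln d-J\varepsilon^2/8\le0$. So a trial whose draws all lie in $S^*$ returns a posterior. This happens with probability at least
$$(\xi\delta/2)^J=d^{-O(\tau)}.$$
The procedure runs $\lceil(2/(\xi\delta))^J\rceil$ trials for each multiple $b$ of $\xi$ in $[-2\xi,1]$. ∎

### 4.3 Proof of Proposition 5

For $T\subseteq[n]$ let $P_T=\{p\in\Delta:T\subseteq S_\varepsilon(p)\}$, which is a polytope. For each multiple $v$ of $\xi$ in $[0,1]$, consider the following system in $w$:
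$$\langle w,\lambda\rangle\le v,\qquad\langle w,q\rangle\ge f(T)\quad\text{for every }T\text{ and every vertex }q\text{ of }P_T.\tag{5}$$
Each inequality has polynomial bit length. We use a standard property of the ellipsoid method [GLS, Chapter 6]. It queries polynomially many points of polynomial length, and if every query is answered by a violated inequality, then those inequalities are jointly infeasible.

Answer a query $w$ as follows.

- If $\langle w,\lambda\rangle>v$, return the first inequality.
- Otherwise run Lemma 7 polynomially many times. If a run returns $p$, put $T=S_\varepsilon(p)$ and find a vertex $q$ of $P_T$ minimizing $\langle w,q\rangle$. Then $\langle w,q\rangle\le\langle w,p\rangle<f(T)$, so return this inequality.
- If every run gives up, abandon $v$.

Suppose $v$ is not abandoned. Let $(T_j,q_j)$ list the returned pairs, together with the pairs $(\emptyset,q)$ for all vertices $q$ of $\Delta$. Infeasibility means
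$$\min\{\langle w,\lambda\rangle:\langle w,q_j\rangle\ge f(T_j)\text{ for all }j\}>v.$$
This program is feasible and bounded. Solving its dual gives $x\ge0$ with $\sum_jx_jq_j=\lambda$ and $\sum_jx_jf(T_j)>v$. Summing coordinates shows $\sum_jx_j=1$. Since $T_j\subseteq S_\varepsilon(q_j)$, this is a scheme with $\mathbb EV_\varepsilon>v$.

Now suppose $v<\mathrm{OPT}-2\xi$. If $\langle w,\lambda\rangle\le v$, then $f(S_0(p))-\langle w,p\rangle$ has mean greater than $2\xi$ under an optimal scheme. So (3) holds whenever Lemma 7 is called. By a union bound, $v$ is abandoned with probability at most $1/3$.

If $\mathrm{OPT}>2\xi$, the largest such $v$ is at least $\mathrm{OPT}-3\xi=\mathrm{OPT}-\eta$. If $\mathrm{OPT}\le2\xi$, every scheme is good enough. Output the best scheme found, or the uninformative scheme if none is found. ∎

Together with Theorem 3, this proves the algorithmic part of Theorem 1(II).

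## 5. Lower bounds

We use Dinur's PCP theorem [Din] in its bounded-occurrence form. There are constants $\gamma\in(0,1)$ and $D$, and a polynomial-time map from 3CNF formulas of size $L$ to 3CNF formulas with $m\le L\,\mathrm{polylog}\,L$ clauses, with these properties:

- every clause has three distinct variables, and every variable occurs in at most $D$ clauses;
- a satisfiable input gives a satisfiable output (the *YES case*);
- an unsatisfiable input gives an output in which every assignment violates at least $\gamma m$ clauses (the *NO case*).

Under SH, the two cases cannot be distinguished in time $2^{O(m^{1-c})}$ for any $c>0$.

Each reduction below builds an instance of size $N=2^{O(\sqrt m)}$ in time $2^{O(\sqrt m)}$, and its oracles can be simulated in time $\mathrm{poly}(N)$. We bound $\mathrm{OPT}$ from below in the YES case, and we bound $V_\varepsilon(p)$ from above for *every* posterior in the NO case. Evaluating an approximate solution then distinguishes the cases. A running time of $N^{O((\log N)^{1-c})}=2^{O(m^{1-c/2})}$ would contradict SH.

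### 5.1 Encoding an assignment in a posterior

The construction combines the Hadamard code with the majority random access code (see [ALMO]). Golowich [Gol] uses a related scaled encoding of the cube to obtain an $\varepsilon^{-2}$ dependence for approximate Nash equilibria and free games. Here the posteriors must also average to a prior that is known without knowing the satisfying assignment.

Fix an odd integer $K\ge1$ and an integer $k\ge1$, and let $M=\lceil3m/(Kk)\rceil$. Distribute the variables among *cells* $e=(a,j)\in[K]\times[M]$, with $k$ variables per cell after padding. An assignment is then a symbol $X_e\in\{0,1\}^k$ for each cell.

For $x\in\{0,1\}^k$ and $z\in\mathbb F_2^{k+1}$, let $\chi_x(z)=(-1)^{\langle(1,x),z\rangle}$. For uniform $z$, each $\chi_x(z)$ is a uniform sign, and $\mathbb E\chi_x\chi_{x'}=\mathbf 1[x=x']$. For independent uniform signs $b_1,\dots,b_K$, let
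$$\rho=\mathbb E[b_1\,\mathrm{Maj}(b_1,\dots,b_K)]=2^{-(K-1)}\binom{K-1}{(K-1)/2}=\Theta(K^{-1/2}).$$
Set $\varepsilon=\rho/60$.

**States.** A state is $(z_1,\dots,z_K,y)\in(\mathbb F_2^{k+1})^K\times\{\pm1\}^M$, and the prior is uniform. For a cell $e=(a,j)$ and a symbol $x$, define
$$r_{e,x}(p)=\mathbb E_p[y_j\,\chi_x(z_a)].$$

**Receivers.** Consider a clause whose variables lie in cells $e_1,e_2,e_3$, not necessarily distinct. It has its own receivers, of two kinds. Each receiver is specified by an affine function of $p$.

- There is a *guard* $\rho-\sigma r_{e_\ell,x}-\sigma'r_{e_\ell,x'}$ for each $\ell\in[3]$, all symbols $x\ne x'$, and all signs $\sigma,\sigma'$.
- There is an *option* $\sum_{\ell=1}^3\sigma_\ell r_{e_\ell,x_\ell}-3\rho$ for all signs $\sigma_1,\sigma_2,\sigma_3$ and all symbols $x_1,x_2,x_3$ that satisfy the clause when its $\ell$-th variable is read from $x_\ell$.

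Each function, divided by 6, has the form $\langle u,p\rangle$ with $u\in[-1,1]^\Theta$. This $u$ is the receiver's payoff vector. So a receiver lies in $S_\varepsilon(p)$ exactly when its function is at least $-\rho/10$.

Every clause has $G=12\cdot2^k(2^k-1)$ guards and $Q=7\cdot8^k$ options. If $Kk=\Theta(\sqrt m)$, then $N=2^{O(\sqrt m)}$.

**Lemma 8.**

1. In the YES case there is a scheme in which every $S_0(p)$ contains all guards and at least one option of each clause.
2. For every posterior $p$ there is an assignment with the following property. If all guards of a clause lie in $S_\varepsilon(p)$, then at most one of its options does, and none does if the assignment violates the clause.

*Proof.* For part 1, let $X$ be a satisfying assignment. For $\sigma\in\{\pm1\}^M$, define $p_\sigma$ by drawing the $z_a$ independently and uniformly and setting
$$y_j=\sigma_j\,\mathrm{Maj}\big(\chi_{X_{(1,j)}}(z_1),\dots,\chi_{X_{(K,j)}}(z_K)\big).$$
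The average of $p_\sigma$ over uniform $\sigma$ is the prior. Conditioned on $z_a$, the majority has mean $\rho\,\chi_{X_{(a,j)}}(z_a)$. Hence
$$r_{(a,j),x}(p_\sigma)=\sigma_j\,\rho\,\mathbf 1[x=X_{(a,j)}].$$
Every guard is therefore nonnegative, and the option with the true symbols and signs equals 0.

For part 2, let $X_e$ be a symbol maximizing $|r_{e,x}(p)|$. If the guards of a clause lie in $S_\varepsilon(p)$, then
$$|r_{e_\ell,x}|+|r_{e_\ell,x'}|\le1.1\rho\qquad\text{for all }\ell\text{ and all }x\ne x'.$$
An option in $S_\varepsilon(p)$ has three terms $\sigma_\ell r_{e_\ell,x_\ell}$, each at most $1.1\rho$, whose sum is at least $2.9\rho$. So each term is at least $0.7\rho$, and $|r_{e_\ell,x}|\le0.4\rho$ for every $x\neq x_\ell$.

Thus $x_\ell=X_{e_\ell}$, and $\sigma_\ell$ is the sign of $r_{e_\ell,x_\ell}$. This determines the option and shows that $X$ satisfies the clause. ∎

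### 5.2 Three consequences

**Proof of Theorem 1(III).** Take $K=1$ and $k=\lceil\sqrt m\rceil$, so that $\varepsilon=1/60$. Let
$$f=\frac12\mathrm{AND}(\text{all guards})+\frac1{2m}\sum_{\text{clauses }t}\mathrm{OR}(\text{options of }t).$$
This function lies in $\mathcal F$. Its terms involve disjoint sets of receivers, so demand queries are easy.

By Lemma 8, $\mathrm{OPT}=1$ in the YES case. In the NO case, $V_\varepsilon(p)\le1/2$ if some guard is missing from $S_\varepsilon(p)$, and $V_\varepsilon(p)\le1-\gamma/2$ otherwise. Take $\eta=\gamma/3$. ∎

**Proof of Theorem 1(II)(a).** Use the same $K$ and $k$, and fix a positive integer $R$. Let $\mathcal O$ be the set of all options, and put
$$f(S)=\mathbf 1[S\text{ contains all guards}]\cdot\Big(\frac{|S\cap\mathcal O|}{mQ}\Big)^R.$$
Expanding the power writes $f$ as an average of AND functions, so $f\in\mathcal F$. To answer a demand query, compare the empty set with the sets consisting of all guards and the $j$ cheapest options, for every $j$.

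By Lemma 8, $\mathrm{OPT}\ge Q^{-R}$ in the YES case, while $V_\varepsilon(p)\le(1-\gamma)^RQ^{-R}$ in the NO case. Since $R$ is arbitrary, every constant factor is hard. ∎

**Proof of Theorem 2.** A nonzero hereditary cone contains $\mathrm{AND}_1$: merge all receivers of a nonzero member and rescale. It therefore contains all nonnegative linear functions.

Give each option weight 1 and each guard weight $Q$. Let $f(S)$ be the weight of $S$ divided by the total weight $m(QG+Q)$.

In the YES case, the scheme of Lemma 8 collects weight at least $QG+1$ from every clause. Now consider any posterior $p$. A clause with a guard missing from $S_\varepsilon(p)$ contributes at most $Q(G-1)+Q=QG$. Any other clause contributes at most $QG+1$, and at most $QG$ if the assignment of Lemma 8 violates it. So the gap between the two cases is at least $\gamma/(QG+Q)$.

Let $\eta$ be half of this bound. Then
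$$\ln(1/\eta)=\Theta(k),\qquad\varepsilon^{-2}=\Theta(K),\qquad\tau=\Theta(Kk).$$
Choose $K=\Theta(m^{s/2})$ and $k=\Theta(m^{(1-s)/2})$. A running time of $N^{O(\tau^{1-c})}$ is then $2^{O(m^{1-c/2})}$, contradicting SH. ∎

### 5.3 State-dependent objectives: proof of Theorem 1(II)(b)

This reduction uses groups of size $\sqrt m$ and uniformity tests, as in [AIM, BPR]. It hides the assignment from the prior by secret sharing, as in [Rub].

**A constraint graph.** Write each variable as the XOR of a 0-share and a 1-share. For each clause $t$ and side $b\in\{0,1\}$, create a vertex $(t,b)$. Its label, in $\{0,1\}^3$, lists the $b$-shares of the variables of $t$. There are two kinds of edge.

- The edge between $(t,0)$ and $(t,1)$ requires the XOR of the two labels to satisfy $t$.
- If distinct clauses $t,t'$ share a variable, the edge between $(t,b)$ and $(t',b)$ requires agreement on all shared variables.

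The maximum degree is at most $D'=3D$.

In the NO case every labeling violates at least $\gamma m/2$ edges. Indeed, read the shares of each variable from the first clause containing it. The resulting assignment satisfies every clause whose two vertices touch no violated edge, and each edge touches at most two clauses.

**Grouping the vertices.** Let $s=\lceil\sqrt m\rceil$ and $K=2(s+D'^2+D'^2s+1)$. We partition the vertices into $K$ possibly empty groups, $K/2$ for each side, so that:

- each group has at most $s$ vertices;
- distinct vertices at distance at most two lie in different groups;
- at most one edge joins any two groups.

Place the vertices one at a time, as in greedy harmonious coloring [ML]. When placing $v$, forbid the following groups:

- the full groups of its side (at most $s$);
- the groups containing a vertex within distance two of $v$ (at most $D'^2$);
- the groups already joined by an edge to the group of a placed neighbor of $v$ (at most $D'^2s$).

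Some group of its side remains. The placed neighbors of $v$ lie in distinct groups, so placing $v$ there preserves all three properties.

Since $K=O(\sqrt m)$, we can fix an absolute constant $\kappa>0$ with $\gamma m/K^2\ge\kappa$. Put $\varepsilon=\kappa/6$ and $\eta=\kappa/3$.

**The instance.** A state is a pair $(g,y)$, where $g\in[K]$ and $y$ labels the vertices of group $g$. The prior chooses $g$ uniformly and then $y$ uniformly. Two states *conflict* if their groups are joined by an edge that their labels violate. There are two kinds of receiver.

- For each $I\subseteq[K]$ there is a guard with $u_I(g,y)=\mathbf 1[g\in I]-|I|/K$.
- For each state $\theta$ there is a checker with $u_\theta(\theta')=-\mathbf 1[\theta\text{ and }\theta'\text{ conflict}]$.

Let $f_\theta$ be the AND of all guards and the checker of $\theta$. Then $f_\theta\in\mathcal F$, its demand oracle is trivial, and $N=2^{O(\sqrt m)}$.

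**YES case.** Split a satisfying assignment into uniformly random shares. Let $p$ be uniform on the $K$ states describing the resulting labeling. All guards and the checkers of these $K$ states lie in $S_0(p)$, so $V_0(p)=1$.

The vertices of one group lie on one side, and their clauses have no variable in common. So the group's labeling is uniform. The posteriors therefore average to the prior, and $\mathrm{OPT}=1$.

**NO case.** Fix $p$. If some guard is missing from $S_\varepsilon(p)$, then $V_\varepsilon(p)=0$. Otherwise the marginal of $g$ is within total variation distance $\varepsilon$ of uniform. Let $p'$ have the uniform marginal and the same conditional distributions as $p$, chosen arbitrarily where undefined. Then $p$ and $p'$ are within distance $\varepsilon$.

Label each group independently from its conditional distribution. At least $\gamma m/2$ edges are violated, and they join distinct pairs of groups. So at least $\gamma m$ ordered pairs of groups conflict. It follows that two independent samples from $p'$ conflict with probability at least $\kappa$. Two independent samples from $p$ therefore conflict with probability at least $\kappa-2\varepsilon$.

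On the other hand, $V_\varepsilon(p)$ is the $p$-mass of the states that conflict with a sample from $p$ with probability at most $\varepsilon$. So the conflict probability is at most $\varepsilon+1-V_\varepsilon(p)$. Combining the two bounds,
$$V_\varepsilon(p)\le1-\kappa+3\varepsilon=1-\kappa/2<1-\eta.$$
This completes the proof of Theorem 1. ∎

## 6. District elections

For voting, the classification takes a concrete form and needs only value oracles. Let $\Gamma$ be a minor-closed family of $\{0,1\}$-valued monotone voting rules. The sender maximizes the weighted share of districts she wins. Districts may overlap, and each is given with a value oracle for its rule in $\Gamma$. A coalition is *blocking* if its complement loses.

**Corollary 9.** Under randomized SH, this problem has a randomized additive PTAS if and only if the minimal winning coalitions in $\Gamma$ have bounded size or the minimal blocking coalitions in $\Gamma$ have bounded size.

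*Proof.* If minimal winning coalitions have size at most $r$, a union bound shows that the objective is $(r,1)$-loss-stable. Proposition 4 applies.

Suppose minimal blocking coalitions have size at most $r$. Section 4 uses gain-stability and demand queries only in Lemma 6, and we can construct $\nu_T$ directly. Pick a district lost by $T$, with probability proportional to its weight. Greedily find a minimal blocking coalition of that district disjoint from $T$, and output a uniformly random member.

If $f(S)\ge f(T)+\xi$, then $S$ wins the chosen district with probability at least $\xi$, and in that case $S$ meets the coalition. So $\nu_T(S\setminus T)\ge\xi/r$, and the rest of Section 4 applies.

If neither size is bounded, $\Gamma$ contains every AND, obtained by restricting to a minimal winning coalition. It also contains every OR, obtained by fixing all voters outside a minimal blocking coalition to 1. The instance in the proof of Theorem 1(III) is then a district election over $\Gamma$. ∎

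## 7. Scope

The classification covers monotone objectives, as in [AB, DX]. We do not classify non-monotone objectives or classes that are not hereditary cones, although Propositions 4 and 5 apply to every stable monotone function. It remains open whether value queries alone suffice for every cone of type II.

## References

- [AB] I. Arieli, Y. Babichenko. Private Bayesian persuasion. *J. Economic Theory*, 2019.
- [AIM] S. Aaronson, R. Impagliazzo, D. Moshkovitz. AM with multiple Merlins. CCC 2014.
- [ALMO] A. Ambainis, D. Leung, L. Mančinska, M. Ozols. Quantum random access codes with shared randomness. arXiv:0810.2937.
- [BPR] Y. Babichenko, C. Papadimitriou, A. Rubinstein. Can almost everybody be almost happy? ITCS 2016.
- [C+] Y. Cheng, H. Y. Cheung, S. Dughmi, E. Emamjomeh-Zadeh, L. Han, S.-H. Teng. Mixture selection, mechanism design, and signaling. FOCS 2015.
- [CCG] M. Castiglioni, A. Celli, N. Gatti. Public Bayesian persuasion: being almost optimal and almost persuasive. arXiv:2002.05156.
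- [CG] M. Castiglioni, N. Gatti. Persuading voters in district-based elections. AAAI 2021.
- [Din] I. Dinur. The PCP theorem by gap amplification. *J. ACM*, 2007.
- [DKM] I. Diakonikolas, D. Kane, P. Manurangsi. The complexity of adversarially robust proper learning of halfspaces with agnostic noise. arXiv:2007.15220.
- [DX] S. Dughmi, H. Xu. Algorithmic persuasion with no externalities. EC 2017.
- [GLS] M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.
- [Gol] N. Golowich. The fine-grained complexity of approximate Nash equilibrium and free games. arXiv:2609.07136.
- [MIT] MIT Hardness Group, J. Brunner, E. Demaine, F. Frei, T. Gomez, M. Hecher, J. Li, J. Lynch. ETH is dead, long live SH. arXiv:2611.02650.
- [ML] C. McDiarmid, X. Luo. Upper bounds for harmonious colorings. *J. Graph Theory*, 1991.
- [Rub] A. Rubinstein. Honest signaling in zero-sum games is hard, and lying is even harder. ICALP 2017.
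- [SH] R. Stearns, H. Hunt III. Power indices and easier hard problems. *Mathematical Systems Theory*, 1990.
- [Tal] A. Tal. Properties and applications of Boolean function composition. ITCS 2013.
- [WLR] M. Warmuth, J. Liao, G. Rätsch. Totally corrective boosting algorithms that maximize the margin. ICML 2006.
- [Xu] H. Xu. On the tractability of public persuasion with no externalities. SODA 2020; arXiv:1906.07359.
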